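# Fair and Efficient Token Economies for Congestion Games with Unknown Private Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Token economies let users share congested resources without money. Their advantage over central assignment is that users can act on needs that only they know. Yet the known design for general congestion games treats the users of a class as identical and their needs as constant. We design a token economy for a finite population whose preferences change between requests, differ across agents, and follow distributions unknown to the operator. It combines bounded wallets, closed-form integer tolls that respond to observed usage, and usage plans that agents exchange at posted rates. For any accuracy and polynomially large classes, we prove three almost sure guarantees. The flows track the system optimum whatever the agents do. Each agent can secure her fair share whatever the others do. Finally, each class divides its flow Pareto efficiently, both in every Nash equilibrium and under myopic revisions at any rate.

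**Index Terms:** Mechanism design, Token economy, Congestion games, Private information, Evolutionary dynamics

## I. Introduction

Roads, charging stations and computing clusters become less useful as more people use them, and uncoordinated use leads to inefficient congestion. Monetary tolls can correct this, but they favor wealthy users. A central assignment avoids that bias, but it cannot tell who is in a hurry today. Token economies [2], [3] aim to avoid both defects. Users earn and spend a currency that cannot be bought, so they can give way when their need is small and claim the better option when it is large.

This raises a basic question. Can a token economy reach a fair and efficient allocation in a general congestion game when the operator knows neither the users' needs nor how they make decisions?

Posted token tolls with time-varying urgency have been studied for two resources [3], [5] and for parallel resources [4]. Pedroso, Agazzi, Heemels and Salazar [1] gave the first design for general congestion games. In their model, the agents of a class have the same constant preferences. Convergence is proved for a mean-field limit, for two families of revision protocols, and for sufficiently slow revisions. Their tolls fail once urgency is added (Example 1), and choosing other constant tolls need not help (Section VI).

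Other work allows private preferences under different restrictions. Pseudo-markets [7] and karma economies [6] have efficiency guarantees at price-taking equilibria. Quota mechanisms [8], [9] make all equilibria nearly efficient, but their quotas are computed from known preference distributions. For a single repeatedly allocated good and unknown distributions, Csóka [10], [11] places every equilibrium within a factor 1.283 of the Pareto frontier, and [12] obtains a nearly efficient equilibrium by auditing realized values. The results of [8]–[12] also cover small populations, which ours do not.

### A. Statement of Contributions

We construct one mechanism, which uses no information about the preference distributions, with three properties. Each holds up to an arbitrarily small error.

- The flows attain the system optimum under **arbitrary behavior**, in the finite population and over the infinite horizon (Theorem 1).
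- Each agent can secure an equal share of her class's flow, timed optimally to her own needs, even if all other agents collude against her (Theorem 2).
- Each class divides its flow Pareto efficiently in **every Nash equilibrium**, including those sustained by threats (Theorem 4). The same holds under myopic revisions, **without time-scale separation** (Theorem 5).

To our knowledge, no earlier mechanism for congestion games achieves the third property without money or knowledge of the distributions. Unlike those of [1], our tolls respond to observed usage.

Several ingredients have precedents. Plans are quotas in the sense of [8]. Bounding equilibrium payoffs by what each agent can secure follows [8]–[10]. The toll rule adapts Blackwell's approachability argument [13]. The exchange of plans is an Edgeworth process [14], and retrading has been analyzed under equilibrium refinements in [15], [16]. Exponential rates appear in [17], and Lemma 2 is a polynomial counterpart of the perceptron cycling theorem [18]. The new step is an exchange that stays open and nearly feasible forever, while the tolls make each accepted offer a payoff that nobody can take away.

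### B. Notation

We write $[N]=\{1,\dots,N\}$, $x_+=\max(x,0)$, $\|\cdot\|$ for the Euclidean norm, and $e_a$ for a unit coordinate vector. The set of probability vectors on a finite set $\mathcal A$ is $\mathcal P(\mathcal A)$, with distance $\mathrm{TV}(\xi,\zeta)=\frac12\sum_a|\xi_a-\zeta_a|$. A superscript $+$ marks a value after an update.

## II. Token Economy Model

This section presents the game, the information available to its participants, and the rules of the token economy.

### A. Finite-Population Dynamic Congestion Game Model

- *Population:* The $N$ agents are partitioned into classes $\mathcal C_c$, $c\in[C]$, of sizes $N_c$. Let $N_{\min}=\min_cN_c$.
- *Resources:* There are $\mathsf R$ resources. An action is a set of resources, identified with its incidence vector. Class $c$ has action set $\mathcal A^c\subseteq\{0,1\}^{\mathsf R}$, and $A=\max_c|\mathcal A^c|$.
- *Time:* Each agent has a request clock of rate $R_{\rm d}>0$ and a revision clock of rate $R_{\rm r}>0$. All clocks are independent Poisson processes. We number all rings jointly by $t=0,1,\dots$, and a state indexed by $t$ is taken just before ring $t$.
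- *Flows:* Congestion is determined by the share $\sigma\in[0,1]^{\mathsf R}$ of recent requests that used each resource. A request served by action $a$ gives
$$\sigma^+=\sigma+h(a-\sigma),\tag{1}$$
where $h\in(0,1]$. Averaging over a window of fixed duration corresponds to $h$ of order $1/N$. This measured flow replaces the instantaneous rate used in [1].
- *Rewards:* At each request, agent $i$ draws a private state $\theta$ from a law $F_i$. Action $a$ then gives her reward $w_i(\theta,a,\sigma)$. The pair $(F_i,w_i)$ is her *type*.
- *Wallets:* She holds $k\in\{0,\dots,\bar k\}$ tokens and is shown integer tolls $\tau(a)$. She may take any action with $\tau(a)\le k$, after which $k^+=\min(k-\tau(a),\bar k)$.
- *Payoff:* Her realized payoff $J_i$ is the limit inferior of her average reward per request.

The initial flows and wallets are arbitrary. In the usual urgency model, $w_i$ is a scalar $\theta$ times the sum of the resource rewards, up to normalization. The preferences in [1] correspond to constant $\theta$.

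### B. Information Structure

The operator knows the classes and observes the actions. It never observes types, private states or rewards. It is given a *target* $\xi^{c\star}\in\mathcal P(\mathcal A^c)$ for the action frequencies of each class. Any target is allowed, in particular the optimal trade-off between efficiency and inter-class fairness defined in [1]. Put
$$q(\xi)=\sum_a\xi_a\,a,\qquad \sigma^\star=\sum_c\frac{N_c}{N}\,q(\xi^{c\star}).$$

An agent knows her type and remembers her private states, choices, rewards and all prices shown to her. She may also have any further information about the past or about other types. Strategies may be randomized, correlated and history dependent. The type profile is either fixed or drawn at the start from any prior with countable support.

### C. Regularity Assumptions

**Assumption 1.** Rewards are measurable, lie in $[0,1]$, and are $\Lambda$-Lipschitz in $\sigma$.

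**Assumption 2.** The clock that rings next is independent of the past. Given the past, the private state drawn at a request of agent $i$ has law $F_i$.

No monotonicity or potential structure is required.

### D. Plans, Tolls and Exchange Rates

A *plan* of an agent $i\in\mathcal C_c$ is a vector $\xi\in\mathcal P(\mathcal A^c)$. It specifies how often she takes each action and leaves the timing to her. A *policy* maps her private state to a distribution over actions. The *value* of a plan is
$$u_i(\xi)=\max\big\{\mathbb E\,w_i(\theta,a,\sigma^\star):\text{policies under which }a\text{ has law }\xi\big\}.\tag{2}$$

**Lemma 1.** *The maximum in (2) is attained, $u_i$ is concave, and $|u_i(\xi)-u_i(\zeta)|\le\mathrm{TV}(\xi,\zeta)$. For each $\xi$ there is $\beta\in[0,1]^{\mathcal A^c}$ such that*
$$u_i(\xi)=\mathbb E\max_a\big(w_i(\theta,a,\sigma^\star)-\beta_a\big)+\beta^\top\xi.\tag{3}$$

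*Proof.* See Appendix A.

The mechanism has parameters $\alpha\ge1$, $\gamma\in(0,1)$, $n\in\mathbb N$, and $\bar k>\bar\tau:=\alpha(\mathsf R+4)$. A *grid plan* is a plan whose entries are multiples of $1/n$. Each agent $i\in\mathcal C_c$ holds a plan $\xi^i$, initially $\xi^{c\star}$.

*Tolls.* For each agent and each plan she has held, the operator keeps a record $y\in\mathbb R^{\mathcal A^c}$, initially zero. At a request made under plan $\xi$ with record $y$, it posts
$$\tau(a)=\lfloor\alpha X(a)\rfloor-1,\qquad X(a)=(\sigma-\sigma^\star)^\top\big(a-q(\xi)\big)+y^\top(e_a-\xi).\tag{4}$$
After action $a$, that record becomes
$$y^+=y+(e_a-\xi-y)/\alpha.\tag{5}$$

The first term of $X$ prices each resource at its excess flow and credits the agent with the price of her plan. The second charges for actions she has taken more often than planned.

Since $y+\xi$ is always a probability vector, $|X(a)|\le\mathsf R+2$ and $|\tau(a)|\le\bar\tau$. Since $\sum_a\xi_aX(a)=0$,
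$$\sum_a\xi_a\tau(a)\le-1.\tag{6}$$
In particular, some action is always affordable.

*Exchange rates.* For each class $c$, define
$$D=\sum_{i\in\mathcal C_c}(\xi^i-\xi^{c\star}),\qquad p_a=\exp(\gamma D_a/4),\qquad \pi_a=p_a-\min_bp_b.\tag{7}$$
At a revision, an agent holding $\xi$ is *offered* her current plan and every grid plan $\zeta$ with
$$\pi^\top\zeta\le(1-\gamma)\,\pi^\top\xi.\tag{8}$$
She picks one of them. No tokens change hands, and nobody else can alter her plan. We write $v_i$ for the highest value among the plans that would currently be offered to agent $i$. Given her type, it depends only on the profile of plans.

### E. Decision Models

An agent *follows her plan* if she uses a maximizer of (2) when $k\ge\bar\tau$, and takes an action of least toll otherwise. This is never imposed on her. Besides arbitrary behavior, we consider two models.

**Definition 1.** A strategy profile is an *$\eta$-equilibrium* if no agent $i$ can raise $\mathbb EJ_i$ by more than $\eta$ by changing her strategy. The case $\eta=0$ includes all Nash and Bayes–Nash equilibria.

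**Definition 2.** An agent is *myopic* if she follows her plan and revises by a randomized protocol that depends only on her type, her plan and the rates. She switches only to plans of strictly higher value, and she does so with positive probability whenever one is offered.

Best response and pairwise comparison protocols [19], restricted to the offered plans, satisfy Definition 2.

## III. Problem Statement

> The operator decides how much flow each action should carry. The mechanism must produce that flow and must also find out who should use which action, and when.

### A. Efficiency

At the system level, we require the flows and the class action frequencies to match the target. At the user level, we require that no mutually beneficial reallocation remains.

**Definition 3.** The payoffs $(J_i)_{i\in\mathcal C_c}$ are *$\delta$-efficient* if there are plans $\xi^i$ and tolerances $\delta_i\ge0$, with $\frac1{N_c}\sum_i\delta_i\le\delta$, such that:

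- (a) $\mathrm{TV}\big(\frac1{N_c}\sum_i\xi^i,\ \xi^{c\star}\big)\le\delta$;
- (b) $|J_i-u_i(\xi^i)|\le\delta_i$ for all $i\in\mathcal C_c$;
- (c) no nonempty group $S\subseteq\mathcal C_c$ has plans $\zeta^i$ with $\sum_{i\in S}\zeta^i=\sum_{i\in S}\xi^i$ and $u_i(\zeta^i)>J_i+\delta_i$ for all $i\in S$.

For $\delta=0$, this says that a planner who sees every type and private state cannot redistribute the target flow to the benefit of everyone affected. The plans $\zeta^i$ need not be grid plans.

### B. Fairness

The *fair share* of agent $i\in\mathcal C_c$ is $u_i^\star=u_i(\xi^{c\star})$. It is the value of an equal part of her class's flow, used at the times that suit her best.

**Example 1.** Three routes have rewards $(1,\frac12,0)$ at the target $(\frac13,\frac13,\frac13)$, and rewards are multiplied by urgency. Let $x_1$ be the probability of the best route and $x_2$ that of the best two. For urgency uniform on $[0,1]$,
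$$u=\tfrac12\psi(x_1)+\tfrac12\psi(x_2),\qquad\psi(x)=x-x^2/2.$$
Rotation that ignores urgency gives $1/4$, while the fair share is $13/36$.

The unrounded tolls of [1] are affine in the rewards, and impose the average budget $x_1+x_2\le1$. These agents then choose $(\frac12,0,\frac12)$ and abandon the middle route.

Equal quotas restore the flows but can be inefficient. Suppose half of the agents have constant urgency. Giving them $(\frac16,\frac23,\frac16)$ and the others $(\frac12,0,\frac12)$ keeps the target and costs the former nothing, while the latter rise to $3/8$. A small further transfer benefits both groups strictly. △

### C. Design Problem

**Problem 1.** Given $\epsilon>0$, choose the parameters without knowing the types so that, up to errors of order $\epsilon$:

- (i) the target is attained under arbitrary behavior;
- (ii) every agent can secure her fair share;
- (iii) payoffs are efficient in every equilibrium and for myopic agents.

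## IV. Descriptive Analysis

In this section the parameters and the strategies are arbitrary, and Assumptions 1 and 2 are in force. The error terms are
$$\epsilon_0=\frac{4A^2\ln(4n/\gamma)}{\gamma N_{\min}},\qquad \epsilon_1=\Big(\frac6\alpha+\mathsf Rh+\mathsf R\epsilon_0^2\Big)^{1/2},$$
$$\epsilon_2=\Big(\frac3\alpha+\sqrt{\mathsf R}\,\epsilon_1\Big)^{1/2},\qquad \epsilon_3=\frac{\bar\tau^2}{2(\bar k-\bar\tau)}.$$

### A. Feasibility of the Plans

The operator accepts every exchange that satisfies (8), without looking for a counterparty. Colluding agents might therefore try to accumulate claims through many exchanges. The next result bounds what they can accumulate, independently of the number of agents and exchanges.

**Lemma 2.** *The following hold in every class after any sequence of exchanges.*

- *(a) $D_a\le(4A/\gamma)\ln(4n/\gamma)$ for all $a$. Hence the mean plan is within total variation $\epsilon_0$ of the target.*
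- *(b) Every plan $\zeta$ with $\pi^\top\zeta\le\pi^\top\xi^i$ satisfies $u_i(\zeta)\le v_i+\gamma+A/n$.*

*Proof.* See Appendix B.

### B. Flows

**Theorem 1.** *Under any strategy profile, almost surely,*
$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\|\sigma_t-\sigma^\star\|^2\le\epsilon_1^2.\tag{9}$$
*Moreover, every limit point of the frequency of an action $a$ among the requests of class $c$ is within $\epsilon_0+\epsilon_2$ of $\xi^{c\star}_a$.*

*Proof.* See Appendix C.

> A flow error costs the population tokens at a rate proportional to its square. Wallets cannot become negative, so a large error cannot last. Because (9) is a mean-square bound, it also excludes large sustained oscillations around the target.

### C. Payoffs

Let $U_i=\liminf_T\frac1T\sum_{t<T}u_i(\xi^i_t)$ be the long-run value of the plans held by agent $i$.

**Theorem 2.** *Under any strategy profile, almost surely,*
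$$J_i\le U_i+\Lambda\epsilon_1+\sqrt A\,\epsilon_2.$$
*If agent $i$ follows her plan from some stopping time on, then, almost surely on the event that this time is finite,*
$$J_i\ge U_i-\Lambda\epsilon_1-\epsilon_3.$$
*In particular, by following her initial plan forever she secures $u_i^\star-\Lambda\epsilon_1-\epsilon_3$.*

*Proof.* See Appendix D.

## V. Prescriptive Analysis

We now solve Problem 1. Fix $\epsilon\in(0,1)$, let $\rho=\epsilon^2/\big(18A(1+\Lambda)\sqrt{\mathsf R}\big)$, and set
$$\gamma=\epsilon/2,\qquad n=\lceil2A/\epsilon\rceil,\qquad\alpha=18/\rho^2,\qquad\bar k=\lceil\bar\tau+\bar\tau^2/\epsilon\rceil.\tag{10}$$

**Assumption 3.** The population is large enough that
$$h\le\frac{\rho^2}{3\mathsf R},\qquad N_{\min}\ge\frac{4A^2\sqrt{3\mathsf R}\,\ln(4n/\gamma)}{\gamma\rho}.$$

The parameters and the required sizes of $1/h$ and $N_{\min}$ are polynomial in $A$, $\mathsf R$, $\Lambda$ and $1/\epsilon$. We have not optimized the exponents.

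Throughout this section, (10) and Assumptions 1–3 hold. They give $\epsilon_0\le\epsilon_1\le\rho$, $\sqrt A\,\epsilon_2\le\epsilon/3$ and $\epsilon_3\le\epsilon/2$. Thus $\epsilon_0$, $\epsilon_1$, $\epsilon_0+\epsilon_2$, $\gamma+A/n$ and both errors in Theorem 2 are at most $\epsilon$. This settles goals (i) and (ii).

For goal (iii), let $V_i$ be the limit superior of $v_i$ along the revisions of agent $i$. Only finitely many plans can be offered, so $V_i$ is the value of the best plan offered to her infinitely often. Her *regret* is
$$r_i=(V_i-J_i)_+.$$
The main result bounds inefficiency by this regret alone.

**Theorem 3.** *Under any strategy profile, almost surely, the payoffs of each class $c$ are $\delta$-efficient with*
$$\delta=2\epsilon+\frac2{N_c}\sum_{i\in\mathcal C_c}r_i.$$
*Moreover, any plans $(\zeta^i)_{i\in\mathcal C_c}$ with mean $\xi^{c\star}$ leave some agent with $u_i(\zeta^i)\le J_i+r_i+\epsilon$.*

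*Proof.* See Appendix E.

It remains to bound the regret. We begin with fully strategic agents.

**Theorem 4.** *In every $\eta$-equilibrium, every agent satisfies*
$$\mathbb E\,(r_i-\epsilon)_+\le\eta,\qquad\mathbb EJ_i\ge\mathbb Eu_i^\star-\epsilon-\eta.$$
*Hence the payoffs of each class are $\delta$-efficient for a random $\delta$ with $\mathbb E\delta\le4\epsilon+2\eta$. In every exact equilibrium they are almost surely $4\epsilon$-efficient.*

*If types are commonly known among the agents, and clock rings and revisions are public, then a $2\epsilon$-equilibrium exists.*

*Proof.* See Appendix F.

> Repeated games usually have inefficient equilibria, because a deviation can be punished. Here an agent who accepts an offer keeps its value whatever the others do afterwards. Threats therefore cannot make her decline a good offer forever.

Next we consider agents who do not look ahead.

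**Theorem 5.** *Suppose all agents are myopic, possibly with different protocols. For every type profile and all $R_{\rm d},R_{\rm r}>0$:*

- *(a) Almost surely, the plans change finitely often, the payoffs of each class are $4\epsilon$-efficient, and $J_i\ge u_i^\star-\epsilon$ for all $i$.*
- *(b) Agents with the same class, type and protocol satisfy $|\mathbb EJ_i-\mathbb EJ_j|\le2\epsilon$.*
- *(c) If agents always pick a best offered plan, the expected total time during which the values $(u_i(\xi^i))_{i\in\mathcal C_c}$ are not $2\epsilon$-efficient is at most $1/(\epsilon R_{\rm r})$.*

*Proof.* See Appendix G.

The bound in (c) amounts to $1/\epsilon$ revisions per agent, for any network and any number of types.

When a class has a single type, as in [1], concavity shows that the fair share is the highest mean value compatible with the target. The mechanism then attains this value and intra-class fairness together, without knowing the type.

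**Corollary 1.** *Suppose all agents of class $c$ have the same fixed type, with fair share $u^\star$. In every $\eta$-equilibrium,*
$$\frac1{N_c}\sum_{i\in\mathcal C_c}|\mathbb EJ_i-u^\star|\le4\epsilon+2\eta.$$
*For myopic agents, $\frac1{N_c}\sum_{i\in\mathcal C_c}|J_i-u^\star|\le4\epsilon$ almost surely.*

*Proof.* See Appendix H.

**Remark 1.** Efficiency is relative to the operator's target, which we take as given. In a class with several types, the surplus above the fair shares may be divided unevenly, and we do not claim envy-freeness. Finding an envy-free and Pareto efficient lottery is PPAD-hard already in one-sided matching [21]. △

## VI. Illustrative Application

This example shows that constant tolls can fail even when the urgency distribution is known. We evaluate them in the average-budget model underlying the design in [1]: each class maximizes its expected reward subject to a bound on its expected toll.

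There are two classes of unit demand, each with a fast, a medium and a slow route. Road I lies on the fast route of class 1 and the slow route of class 2. Road II lies on the slow route of class 1 and the fast route of class 2. All other roads have constant rewards. Urgency is uniform on $[0,1]$, and both targets are $(\frac13,\frac13,\frac13)$.

Let $g_1$ and $g_2$ be the reward gaps from fast to medium and from medium to slow. At the target, take $(g_1,g_2)=(2,3)$ for both classes. In the notation of Example 1, a class maximizes $g_1\psi(x_1)+g_2\psi(x_2)$ under a linear budget. At the target $(x_1,x_2)=(\frac13,\frac23)$, the gradient is $(\frac43,1)$. So *every* constant toll map that makes the target an equilibrium induces the budget
$$4x_1+3x_2\le10/3.$$

Choose decreasing road rewards such that road I gains $34/39$ when its load falls by $1/120$, and road II loses $30/39$ when its load rises by $1/120$. The following choices produce exactly these load changes.

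| Class | $(x_1,x_2)$ | $(g_1,g_2)$ |
|---|---|---|
| 1 | $(43,76)/120$ | $(112,147)/39$ |
| 2 | $(37,84)/120$ | $(48,83)/39$ |

Both rows exhaust the budget and satisfy $g_1(1-x_1)=\frac43g_2(1-x_2)$, so both classes are best responding. Every constant toll map that supports the target therefore also supports a second equilibrium with different flows. Under (4), Theorem 1 excludes this outcome for small $\epsilon$.

## VII. Conclusion

We gave a token economy for general congestion games in which preferences are private, heterogeneous and time-varying. The operator needs only a target and a Lipschitz bound. The tolls enforce the target under any behavior and protect the value of each agent's plan. The exchange of plans then makes every equilibrium, and every outcome of myopic revisions, nearly Pareto efficient within each class. The analysis relies on independent private states and long-run average payoffs. Persistent or correlated urgency, and discounting, remain open.

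## Appendix

Let $\mathcal H_t$ contain the types and everything that happened before ring $t$. Averages of bounded martingale differences tend to zero almost surely. With Assumption 2, this gives two facts.

- **(P1)** In a running average over all requests, or over one agent's requests, a bounded term determined at ring $t$ may be replaced by its conditional mean given $\mathcal H_t$ and that ring $t$ is such a request. The error is $o(1)$.
- **(P2)** If $x_t$ is bounded and $\mathcal H_t$-measurable, its running averages over all rings, all requests, and one agent's requests differ by $o(1)$. This is the principle that Poisson arrivals see time averages [22].

### A. Proof of Lemma 1

Policies with action law $\xi$ form a nonempty weak-* compact subset of $L^\infty(F_i)^{\mathcal A^c}$. The objective is weak-* continuous, so the maximum is attained. Mixing policies gives concavity.

An action with law $\xi$ can be turned into one with law $\zeta$ by changing it with probability $\mathrm{TV}(\xi,\zeta)$. Since rewards lie in $[0,1]$, this gives the Lipschitz bound.

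The function $x\mapsto\max_\zeta\big(u_i(\zeta)-\frac12\|x-\zeta\|_1\big)$ extends $u_i$ to the affine hull of the simplex. It is concave and has the same Lipschitz bound. Any supergradient $\beta$ at $\xi$ therefore satisfies $\beta_a-\beta_b\le1$, and adding a constant puts its entries in $[0,1]$. Then
$$u_i(\xi)-\beta^\top\xi=\max_\zeta\big(u_i(\zeta)-\beta^\top\zeta\big).$$
The right side is the maximum of $\mathbb E[w_i(\theta,a,\sigma^\star)-\beta_a]$ over all policies. Maximizing separately for each $\theta$ gives (3). ∎

### B. Proof of Lemma 2

Put $\kappa=\gamma/4$, $G=4n/\gamma$ and $m=|\mathcal A^c|$. Since $\sum_aD_a=0$, we always have $\min_ap_a\le1$. We first show that an exchange cannot raise the total price of a set of actions that are much more expensive than the rest.

**Proposition 1.** *Let $S\subseteq\mathcal A^c$ and $L\ge1$. Suppose that, before an exchange, $p_a\ge GL/2$ on $S$ and $p_a\le L$ outside $S$. Then $\sum_{a\in S}p_a^+\le\sum_{a\in S}p_a$.*

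*Proof.* Let the exchange replace $\xi$ by the grid plan $\zeta$. Put $W=\sum_{a\in S}p_a\xi_a$ and $W'=\sum_{a\in S}p_a\zeta_a$. We have $e^x\le1+x+x^2$ for $|x|\le1$, and $(\zeta_a-\xi_a)^2\le\zeta_a+\xi_a$. Hence
$$\sum_{a\in S}(p_a^+-p_a)\le\kappa\big[(1+\kappa)W'-(1-\kappa)W\big].\tag{11}$$
If $W'=0$, we are done. Otherwise $\zeta$ puts mass at least $1/n$ on $S$, so $W'\ge GL/(2n)=2L/\gamma$. By (8),
$$W'\le p^\top\zeta\le(1-\gamma)p^\top\xi+\gamma\min_ap_a\le(1-\gamma)W+L\le(1-\gamma)W+\tfrac\gamma2W'.$$
As $1-\gamma\le(1-\gamma/2)^2$, this gives $W'\le(1-2\kappa)W$. Since $(1+\kappa)(1-2\kappa)\le1-\kappa$, the right side of (11) is nonpositive. ∎

For part (a), define $B_j=G^{m+1-j}$ for $j\in[m+1]$, and
$$\Psi(p)=\max_{S\subseteq\mathcal A^c}\Big(\sum_{a\in S}p_a-\sum_{j=1}^{|S|}B_j\Big)\ge0.$$
Initially all $p_a$ equal 1, so $\Psi=0$. We claim that no exchange increases $\Psi$.

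Let $S$ attain the maximum *after* the exchange. If $S$ is empty, the claim is clear. Otherwise let $j=|S|$. Removing or adding one action cannot improve $S$, so $p_a^+\ge B_j$ on $S$ and $p_a^+\le B_{j+1}$ outside $S$. An exchange changes each $p_a$ by a factor between $e^{-\kappa}$ and $e^\kappa$, and $e^{2\kappa}<2$. Thus Proposition 1 applies with $L=e^\kappa B_{j+1}$, and
$$\Psi(p^+)\le\sum_{a\in S}p_a-\sum_{l=1}^jB_l\le\Psi(p).$$

So $\Psi=0$ at all times. Taking $S=\{a\}$ gives $p_a\le G^m$, which is the bound on $D_a$. The distance of the mean plan from the target is $\sum_a(D_a)_+/N_c\le\epsilon_0$.

For part (b), choose an action $b$ with $\pi_b=0$. Set $\zeta'_a=\lfloor(1-\gamma)n\zeta_a\rfloor/n$ for $a\ne b$, and put the remaining mass on $b$. Then $\zeta'$ is a grid plan with $\pi^\top\zeta'\le(1-\gamma)\pi^\top\xi^i$, so it is offered. Since $\mathrm{TV}(\zeta,\zeta')\le\gamma+A/n$, Lemma 1 completes the proof. ∎

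### C. Proof of Theorem 1

The net payments of an agent up to any time total at most $\bar k$. Also $\alpha X(a)\le\tau(a)+2$. So, over one agent's requests or over all requests, the chosen actions satisfy
$$\operatorname{avg}X\le2/\alpha+o(1).\tag{12}$$

Any update $x^+=x+\lambda(s-x)$ obeys the identity
$$x^\top s=\|x\|^2+\frac{\|x^+\|^2-\|x\|^2}{2\lambda}-\frac\lambda2\|s-x\|^2.\tag{13}$$

First, apply (13) to (5), where $\|e_a-\xi-y\|^2\le2$. The middle term telescopes separately for each of the finitely many records. Over one agent's requests, or over all requests, we get
$$\operatorname{avg}\,y^\top(e_a-\xi)\ge\operatorname{avg}\|y\|^2-1/\alpha-o(1).\tag{14}$$

Second, apply (13) to $z=\sigma-\sigma^\star$, with $s=a-\sigma^\star$ and $\lambda=h$. Over all requests,
$$\operatorname{avg}\,z^\top(a-\sigma^\star)\ge\operatorname{avg}\|z\|^2-\mathsf Rh/2-o(1).\tag{15}$$

Third, the requesting agent is uniform given the past. The conditional mean of $q(\xi)-\sigma^\star$ is therefore $d=\frac1N\sum_iq(\xi^i)-\sigma^\star$. By Lemma 2(a), each coordinate of $d$ has absolute value at most $\epsilon_0$. By (P1) and $z^\top d\le\frac12\|z\|^2+\frac12\|d\|^2$,
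$$\operatorname{avg}\,z^\top(q(\xi)-\sigma^\star)\le\tfrac12\operatorname{avg}\|z\|^2+\tfrac12\mathsf R\epsilon_0^2+o(1).\tag{16}$$

The average of $X$ is the left side of (14), plus that of (15), minus that of (16). Together with (12), this yields
$$\tfrac12\operatorname{avg}\|z\|^2\le3/\alpha+\tfrac12\mathsf Rh+\tfrac12\mathsf R\epsilon_0^2+o(1).$$
By (P2), this proves (9).

Now average over the requests of one agent. By (9), (P2) and the Cauchy–Schwarz inequality,
$$\operatorname{avg}\|z\|\le\epsilon_1+o(1).\tag{17}$$
Since $\|a-q(\xi)\|\le\sqrt{\mathsf R}$, equations (12) and (14) give $\operatorname{avg}\|y\|^2\le\epsilon_2^2+o(1)$.

By (5), $e_a-\xi=y+\alpha(y^+-y)$. Attach to each plan $\xi$ a vector $\beta^\xi$ of norm at most $b$. The terms in $y^+-y$ again telescope record by record, so
$$\big|\operatorname{avg}\,(\beta^\xi)^\top(e_a-\xi)\big|\le b\,\epsilon_2+o(1).\tag{18}$$

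Take all $\beta^\xi$ equal to one coordinate vector. Then (18) says that the agent's frequency of that action is within $\epsilon_2+o(1)$ of its average planned frequency. By (P2), the latter average can be taken over all rings. Agents make asymptotically equal numbers of requests. Averaging over the class and using Lemma 2(a) proves the second statement. ∎

### D. Proof of Theorem 2

All averages are over the requests of agent $i$. By (P2), $U_i=\liminf\operatorname{avg}u_i(\xi)$. By (17), replacing $\sigma$ with $\sigma^\star$ changes her average reward by at most $\Lambda\epsilon_1+o(1)$.

For the upper bound, let $\beta^\xi$ be the vector of Lemma 1, which has norm at most $\sqrt A$. Whatever action $a$ she takes,
$$w_i(\theta,a,\sigma^\star)\le\Big[\max_b\big(w_i(\theta,b,\sigma^\star)-\beta^\xi_b\big)+(\beta^\xi)^\top\xi\Big]+(\beta^\xi)^\top(e_a-\xi).$$
By (3), the bracket has conditional mean $u_i(\xi)$. The bound follows from (P1) and (18).

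For the lower bound, discard the finitely many requests before she starts following her plan. Tolls are fixed before $\theta$ is drawn. So (6) shows that her toll has conditional mean at most $-1$, both when $k\ge\bar\tau$ and when $k<\bar\tau$.

Let $K=\bar k-k\ge0$. Then $K^+=(K+\tau)_+$, and $(K^+)^2-K^2$ has conditional mean at most $-2K+\bar\tau^2$. Telescoping and (P1) give $\operatorname{avg}K\le\bar\tau^2/2+o(1)$.

Requests with $k<\bar\tau$ have $K>\bar k-\bar\tau$, so their frequency is at most $\epsilon_3+o(1)$. At every other request, $w_i(\theta,a,\sigma^\star)$ has conditional mean $u_i(\xi)$. Since rewards lie in $[0,1]$, (P1) gives the claim. ∎

### E. Proof of Theorem 3

There are finitely many possible profiles of plans. Call a profile *recurrent* on a sample path if it occurs at infinitely many rings. Each ring is a revision of a given agent with fixed positive conditional probability. By the conditional Borel–Cantelli lemma, almost surely every agent has infinitely many revisions at every recurrent profile. Hence, at each recurrent profile and for all $i$,
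$$u_i(\xi^i)\le v_i\le V_i\le J_i+r_i.\tag{19}$$

Fix a class $c$. After finitely many rings, only recurrent profiles occur. Choose one that maximizes $\sum_{i\in\mathcal C_c}u_i(\xi^i)$, and let $\pi$ be its rates. Theorem 2 and superadditivity of the limit inferior give
$$\sum_{i\in\mathcal C_c}J_i\le\sum_{i\in\mathcal C_c}U_i+N_c\epsilon\le\sum_{i\in\mathcal C_c}u_i(\xi^i)+N_c\epsilon.\tag{20}$$

Define
$$\delta_i=\big(J_i+r_i-u_i(\xi^i)\big)+r_i+\epsilon.$$
By (20), the mean of the $\delta_i$ is at most $\delta$. The bracket is nonnegative by (19), so Definition 3(b) holds. Lemma 2(a) gives Definition 3(a).

By Lemma 2(b) and (19), every plan $\zeta$ satisfies
$$u_i(\zeta)>J_i+r_i+\epsilon\quad\Longrightarrow\quad\pi^\top\zeta>\pi^\top\xi^i.\tag{21}$$
If a group $S$ violated Definition 3(c), summing (21) over $S$ would contradict $\sum_S\zeta^i=\sum_S\xi^i$. This proves $\delta$-efficiency.

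Finally, $\sum_aD_a=0$ gives $\pi^\top D=\sum_a(p_a-1)D_a\ge0$. Plans with mean $\xi^{c\star}$ therefore satisfy $\sum_i\pi^\top\zeta^i\le\sum_i\pi^\top\xi^i$. The premise of (21) must then fail for some agent. ∎

### F. Proof of Theorem 4

Fix an $\eta$-equilibrium and an agent $i$. Following her initial plan forever is a possible deviation, so Theorem 2 gives the fair-share bound.

Let $\mathcal F_\ell$ be her information at her $\ell$th revision, just before she chooses. Let $v_{i,\ell}$ be the value of her best offer then, and put
$$Z_\ell=\big(v_{i,\ell}-\epsilon-\mathbb E[J_i\mid\mathcal F_\ell]\big)_+,\qquad Z=(r_i-\epsilon)_+.$$
She observes her own rewards and offers, so $J_i$ and $Z$ are measurable with respect to $\bigvee_\ell\mathcal F_\ell$. By Lévy's martingale convergence theorem, almost surely
$$\limsup_\ell Z_\ell=Z=\lim_\ell\mathbb E[Z\mid\mathcal F_\ell].$$

We use a stopping argument in the spirit of [23]. For $s>0$, let $\nu$ be the first $\ell$ with $Z_\ell\ge\mathbb E[Z\mid\mathcal F_\ell]-s$. This stopping time is almost surely finite, and optional stopping gives $\mathbb EZ_\nu\ge\mathbb EZ-s$.

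Consider the following deviation. She plays her equilibrium strategy until revision $\nu$. If $Z_\nu=0$, she continues with it. If $Z_\nu>0$, she takes the best offer, keeps that plan forever, and follows it. In the second case, Theorem 2 gives her at least $v_{i,\nu}-\epsilon$, however the others react. Her expected gain is therefore at least
$$\mathbb E\big[\mathbf 1_{\{Z_\nu>0\}}(v_{i,\nu}-\epsilon-J_i)\big]=\mathbb EZ_\nu.$$
Thus $\mathbb EZ\le\eta+s$ for every $s>0$. The efficiency statements now follow from Theorem 3 and $r_i\le\epsilon+Z$.

For existence, consider the game in which agents only choose plans and agent $i$ receives $u_i(\xi^i)$ at each ring. Its state consists of the plan profile and the clock that is ringing. It is a finite stochastic game in which at most one player has a choice in each state. Every such game has a Nash equilibrium for limiting average payoffs [20].

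Let the agents revise according to that equilibrium and follow their plans. By Theorem 2, agent $i$ receives at least $\mathbb EU_i-\epsilon$. The others' revisions ignore wallets, actions and private states. So any deviation by agent $i$ induces a randomized deviation in the plan game, which cannot raise $\mathbb EU_i$. By Theorem 2 again, she gains at most $2\epsilon$. ∎

### G. Proof of Theorem 5

The plan profile is a finite Markov chain. Each switch strictly raises one agent's value and leaves the others unchanged, so there are finitely many switches. Almost surely, nobody has a better offer at the final profile, because such an agent would eventually switch. Hence $V_i=U_i\ge u_i^\star$. Theorem 2 gives $J_i\ge u_i^\star-\epsilon$ and $r_i\le\epsilon$, and Theorem 3 proves (a).

Interchanging two agents with the same class, type and protocol preserves the law of the chain. So $\mathbb EU_i=\mathbb EU_j$, and Theorem 2 proves (b).

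For (c), let $\Gamma=\frac1{N_c}\sum_{i\in\mathcal C_c}\big(v_i-u_i(\xi^i)\big)$. In continuous time, the mean plan value of the class has drift $R_{\rm r}\Gamma$ and stays in $[0,1]$. The expected integral of $\Gamma$ over all time is thus at most $1/R_{\rm r}$. So the expected time with $\Gamma>\epsilon$ is at most $1/(\epsilon R_{\rm r})$.

When $\Gamma\le\epsilon$, take the current plans and $\delta_i=v_i-u_i(\xi^i)+\epsilon$ in Definition 3. These tolerances have mean at most $2\epsilon$. Condition (a) follows from Lemma 2(a), and (b) is immediate. Condition (c) follows by summing over the group as in Appendix E, using Lemma 2(b). ∎

### H. Proof of Corollary 1

By Lemmas 1 and 2(a), the mean plan value of the class never exceeds $u^\star+\epsilon$. By Theorem 2, the mean of the $J_i$ is almost surely at most $u^\star+2\epsilon$. Now use $|x|=x+2(-x)_+$ together with the fair-share bounds of Theorems 4 and 5. ∎
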